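# Highest weight theory for triangular decompositions by a dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellamy and Thiel proved that the graded modules over a finite-dimensional graded algebra $A=A^-\otimes T\otimes A^+$ form a standardly stratified category. When $T$ is semisimple this is a highest weight category, and it has Ringel tilting modules if $A$ is also self-injective. We deduce these results from one dimension count and the Krull–Schmidt theorem. The proof of the stratification uses no Borel subalgebras, Ext groups or reciprocity formulas. The tilting theorem is obtained for arbitrary $T$.

## 1. Statements

Let $A$ be a finite-dimensional $\mathbb Z$-graded algebra over a field $K$. We assume the following throughout.

> **(H)** There are a unital subalgebra $T\subseteq A_0$ and graded subspaces $A^-\subseteq A_{\le0}$ and $A^+\subseteq A_{\ge0}$, with $A^-_0=A^+_0=K1$, such that multiplication $A^-\otimes_K T\otimes_K A^+\to A$ is bijective.

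A *triangular decomposition* [BT, Definition 3.1] satisfies (H). It also requires that $A^\pm$ be subalgebras with $A^\pm T=TA^\pm$, which we never use, and that $T$ be split, which we use only to get $\operatorname{End}L(\lambda)=K$.

Let $\mathcal G$ be the category of finite-dimensional graded left $A$-modules with degree-preserving maps. Submodules are graded, and $M[n]_i=M_{i-n}$. The *top degree* of $M\neq0$ is the largest $d$ with $M_d\ne0$. Let $\mathcal G_{\le d}$ be the Serre subcategory of modules vanishing in degrees $>d$, and put $\mathcal G_{<d}=\mathcal G_{\le d-1}$.

Let $\Lambda$ be the set of isomorphism classes of simple graded $T$-modules. Each $\lambda\in\Lambda$ lies in a single degree $|\lambda|$, as does its projective cover $P_\lambda$ over $T$. Put $\lambda<\mu$ if $|\lambda|<|\mu|$. There are finitely many $\lambda$ of each degree, so this order is interval-finite.

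For a finite-dimensional graded $T$-module $E$, define
$$V=A/AA_{>0},\qquad \bar\Delta(E)=V\otimes_TE,\qquad \Delta(\lambda)=\bar\Delta(P_\lambda).$$
Here $V$ is a graded $(A,T)$-bimodule. For a triangular decomposition with $B^+=TA^+$, we have $AA_{>0}=AB^+_{>0}$, because $A_{>0}\subseteq AA^+_{>0}$. Thus $\bar\Delta(E)=A\otimes_{B^+}E$, and our modules are those of [BT].

The algebra $A^{\rm op}$, with its grading reversed, satisfies (H) for the triple $(A^+,T^{\rm op},A^-)$. The vector space dual, graded by $(M^*)_i=(M_i)^*$, is a duality between graded $A$-modules and graded $A^{\rm op}$-modules. As in [BT], put
$$\bar\nabla(E)=\bar\Delta(E^*)^*,\qquad \nabla(\lambda)=\Delta(\lambda^*)^*.$$

**Theorem A.** *Assume* (H).

1. *$\Delta(\lambda)$ has a simple head $L(\lambda)$, isomorphic to the socle of $\nabla(\lambda)$. The $L(\lambda)$ are the simple objects of $\mathcal G$, without repetition. If $T$ is split, then $\operatorname{End}L(\lambda)=K$.*
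2. *The projective cover $P(\lambda)$ of $L(\lambda)$ surjects onto $\Delta(\lambda)$, with kernel filtered by modules $\Delta(\mu)$, $\mu>\lambda$. The injective hull of $L(\lambda)$ contains $\nabla(\lambda)$, with quotient filtered by modules $\nabla(\mu)$, $\mu>\lambda$.*
3. *$\mathcal G_{\le d}$ is the Serre subcategory generated by the $L(\lambda)$ with $|\lambda|\le d$. The functor $M\mapsto M_d$ identifies $\mathcal G_{\le d}/\mathcal G_{<d}$ with $T$-mod, placed in degree $d$. The quotient functor has exact left and right adjoints $\bar\Delta$ and $\bar\nabla$.*
4. *If $T$ is semisimple, then $L(\lambda)$ occurs once in each of $\Delta(\lambda)$ and $\nabla(\lambda)$, and their other composition factors $L(\mu)$ have $\mu<\lambda$.*

For $T$ split, parts 1–3 say that $\mathcal G$ is standardly stratified in the sense of [BT, §4.1], which follows [LW]. This is the main theorem [BT, Theorem 4.11]. For $T$ split semisimple, parts 1, 2 and 4 are the highest weight axioms of [CPS], giving [BT, Theorem 1.1 and Corollary 4.13].

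A module is *tilting* if it has both a $\Delta$-filtration and a $\nabla$-filtration.

**Theorem B.** *Assume* (H), *and let $A$ be self-injective. Let $\mathbb T(\lambda)$ be the injective hull of $\Delta(\lambda)$.*

1. *The tilting modules are exactly the projective modules. The $\mathbb T(\lambda)$ are the indecomposable ones, without repetition.*
2. *$\mathbb T(\lambda)/\Delta(\lambda)$ is filtered by modules $\Delta(\mu)$, $\mu<\lambda$. The $T$-module $\lambda'=\operatorname{soc}P_\lambda$ is simple, and $\mathbb T(\lambda)$ surjects onto $\nabla(\lambda')$, with kernel filtered by modules $\nabla(\mu)$, $\mu<\lambda$.*
3. *If $T$ is semisimple, then $\lambda'=\lambda$ and $\mathbb T(\lambda)$ has highest weight $\lambda$. That is, $L(\lambda)$ occurs once, and all other composition factors $L(\mu)$ have $\mu<\lambda$.*

For $T$ split semisimple, this gives [BT, Theorem 1.2 and Corollary 5.9].

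## 2. Earlier proofs and what is new

Bellamy and Thiel build on Holmes and Nakano [HN]. They import the theorem that a graded module which is projective over the negative Borel subalgebra has a $\Delta$-filtration. They also import the Ext-orthogonality of $\Delta$ and $\bar\nabla$, and Brauer reciprocity. The order condition in Theorem A(2) then comes from reciprocity and an analysis of the composition factors of $\bar\nabla(\mu)$.

For split semisimple $T$, the most direct earlier proof I know is that of Bonnafé and Rouquier [BR, Appendix F], following Ginzburg, Guay, Opdam and Rouquier [GGOR, §2]. It constructs $\Delta$-filtered projectives by inducing filtered modules from a Borel subalgebra. These projectives are usually decomposable, so a further argument from the general theory of highest weight categories is needed to reach projective covers.

Broader frameworks are due to Sam and Snowden [SS], Gao, Rui and Song [GRS], Brundan and Stroppel [BS], and Brundan [Br]. The last three allow nonsemisimple strata and already dispense with Borel subalgebras. They treat linear categories or locally unital algebras, within a general theory of standard flags. To use them for $\mathcal G$, one must first replace $A$ by its $\mathbb Z$-cover or by truncations of that cover. All of these works cover examples outside the scope of this note.

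The contribution here is a short proof from first principles.

- **A dimension count replaces the Borel theory.** It shows at once that $\bar\Delta$ is exact and that the layers of a canonical filtration of $A$ are sums of standard modules.
- **Projective covers need no further theory.** The filtration is functorial, so it passes to summands. It is indexed by degree, so the order condition is automatic. No criterion for the existence of a $\Delta$-filtration is used.
- **The same filtration gives the tilting theorem.** For an indecomposable projective, the layer that is a quotient gives Theorem A(2). The layer that is a submodule gives Theorem B(2).

The argument also removes semisimplicity from the tilting theorem of [BT] and repairs a gap in its proof (§6).

Several ingredients are classical. The filtration is a graded form of the trace filtration of Dlab and Ringel [DR]. The left ideals $AA_{\ge n}$ also appear, for another purpose, in [Br, §2]. The treatment of simple modules is the usual Verma module argument. The last step of §5 is a standard horseshoe argument from tilting theory; see [Ri] and [Hi, Lemma 2.2].

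We assume only facts valid for every finite-dimensional graded algebra [GG]. The Krull–Schmidt theorem holds in $\mathcal G$. The projectives are the summands of finite sums of shifts of $A$. Projective covers and injective hulls exist. Indecomposable projectives have simple heads, and indecomposable injectives have simple socles.

## 3. The dimension count

For $M\in\mathcal G$ put
$$F^nM=A\cdot M_{\ge n},\qquad \operatorname{gr}_nM=F^nM/F^{n+1}M.$$
This is a decreasing filtration by submodules, with $F^nM=M$ for $n\ll0$ and $F^nM=0$ for $n\gg0$. Each $\operatorname{gr}_n$ is an additive functor, and $\operatorname{gr}_n(M[k])=(\operatorname{gr}_{n-k}M)[k]$.

**Lemma.** *Multiplication induces isomorphisms*
$$A^-\otimes_KT\xrightarrow{\ \sim\ }V,\qquad V\otimes_KA^+_n\xrightarrow{\ \sim\ }\operatorname{gr}_nA\quad(n\in\mathbb Z)$$
*of graded right $T$-modules and of graded left $A$-modules, respectively.*

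*Proof.* The first map is onto because $A^+=K1\oplus A^+_{>0}$. The second is well defined because $AA_{>0}A^+_n\subseteq F^{n+1}A$. It is onto because $A^-T$ lies in degrees $\le0$, so that
$$A_{\ge n}\subseteq A^-TA^+_{\ge n}\subseteq AA^+_n+F^{n+1}A.$$
Hence
$$\dim A=\sum_n\dim\operatorname{gr}_nA\ \le\ \dim V\cdot\dim A^+\ \le\ \dim A^-\cdot\dim T\cdot\dim A^+=\dim A.$$
Equality holds throughout, so all these surjections are bijective. ∎

By the first isomorphism, $V$ is a free right $T$-module with $V_0=T$ and $V_{>0}=0$. Thus $\bar\Delta$ is exact. Moreover, if $E$ is concentrated in degree $d$, then
$$\bar\Delta(E)\in\mathcal G_{\le d},\qquad \bar\Delta(E)_d=E,\qquad \bar\Delta(E)=A\cdot E. \tag{1}$$
If $M\in\mathcal G_{\le d}$, then $A_{>0}$ kills $M_d$. So each $T$-map $f:E\to M_d$ extends uniquely to $\bar\Delta(E)$, by $\bar a\otimes e\mapsto af(e)$. That is,
$$\operatorname{Hom}_{\mathcal G}(\bar\Delta(E),M)=\operatorname{Hom}_T(E,M_d)\qquad(M\in\mathcal G_{\le d}). \tag{2}$$

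## 4. Proof of Theorem A

We prove the assertions about $\Delta$ and $\bar\Delta$, and dualize at the end.

**Part 1.** Let $d=|\lambda|$. By (1), $\Delta(\lambda)$ is generated by its degree $d$ part $P_\lambda$. So every proper submodule $U$ has $U_d\subseteq\operatorname{rad}P_\lambda$. The sum of all proper submodules is therefore proper. Thus $\Delta(\lambda)$ has a simple head $L(\lambda)$, and in particular it is indecomposable.

The nonzero quotient $\bar\Delta(\lambda)$ of $\Delta(\lambda)$ has the same head. Hence (1) gives
$$L(\lambda)\in\mathcal G_{\le d},\qquad L(\lambda)_d\cong\lambda. \tag{3}$$
It follows that the $L(\lambda)$ are pairwise nonisomorphic. Restriction to degree $d$ embeds $\operatorname{End}L(\lambda)$ in $\operatorname{End}_T\lambda$, which is $K$ if $T$ is split.

If $L$ is any simple module, of top degree $d$, choose a simple $T$-submodule $\lambda\subseteq L_d$. Then (2) gives a nonzero map $\bar\Delta(\lambda)\to L$, so $L\cong L(\lambda)$.

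**Part 2.** Let $P$ be projective. It is a summand of a finite sum of shifts of $A$. By the Lemma, $\operatorname{gr}_nP$ is a summand of a sum of copies of $V[n]=\bar\Delta(T[n])$. Since $T[n]$ is a direct sum of modules $P_\mu$ with $|\mu|=n$, the Krull–Schmidt theorem gives
$$\operatorname{gr}_nP\ \text{ is a direct sum of modules }\Delta(\mu)\text{ with }|\mu|=n. \tag{4}$$

Take $P=P(\lambda)$, and let $n$ be maximal with $F^nP=P$. Then $\operatorname{gr}_nP$ is a nonzero quotient of $P$, so its head is $L(\lambda)$. By (4), $\operatorname{gr}_nP\cong\Delta(\lambda)$ and $n=|\lambda|$. By (4) again, the kernel $F^{n+1}P$ is filtered by modules $\Delta(\mu)$ with $|\mu|>n$.

**Part 3.** The first assertion follows from (3). The functor $M\mapsto M_d$ on $\mathcal G_{\le d}$ is exact and kills $\mathcal G_{<d}$, so it factors through the quotient category. By (2), it has the exact left adjoint $\bar\Delta$.

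The unit $E\to\bar\Delta(E)_d$ is an isomorphism by (1). The counit $\bar\Delta(M_d)\to M$ is bijective in degree $d$. Its kernel and cokernel therefore lie in $\mathcal G_{<d}$, so it becomes an isomorphism in the quotient. Hence the two functors induce inverse equivalences between $\mathcal G_{\le d}/\mathcal G_{<d}$ and $T$-mod.

**Part 4.** If $T$ is semisimple, then $P_\lambda=\lambda$. By (1) and (3), the kernel of $\Delta(\lambda)\to L(\lambda)$ lies in $\mathcal G_{<|\lambda|}$.

Finally, $L(\lambda^*)^*$ is simple and its top-degree component is $\lambda$, so it is isomorphic to $L(\lambda)$. Applying the above to $A^{\rm op}$ and dualizing gives all the remaining assertions. ∎

## 5. Proof of Theorem B

Since $A$ is self-injective, each $A[n]$ is injective in $\mathcal G$: extend a map as an ungraded map, then take the degree zero component of the extension. So all projectives in $\mathcal G$ are injective.

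**Step 1: each indecomposable projective is some $\mathbb T(\lambda)$.** Let $Q$ be indecomposable, projective and injective, of top degree $d$. Its nonzero submodule $F^dQ=\operatorname{gr}_dQ$ has simple socle, so it is indecomposable. By (4), it is a single $\Delta(\lambda)$ with $|\lambda|=d$. Therefore
$$Q\cong\mathbb T(\lambda),\qquad Q_d\cong P_\lambda. \tag{5}$$
By (4), $Q/\Delta(\lambda)$ is filtered by modules $\Delta(\mu)$ with $|\mu|<d$.

The same argument applies to the $A^{\rm op}$-module $Q^*$. Dualizing it gives a surjection $Q\to\nabla(\lambda')$ for some $\lambda'$ of degree $d$, with kernel filtered by modules $\nabla(\mu)$, $|\mu|<d$. It also shows that $Q_d$ is the injective hull of $\lambda'$ over $T$, so $\lambda'=\operatorname{soc}P_\lambda$.

Thus $Q$ is tilting and satisfies part 2. If $T$ is semisimple, then $Q_d\cong\lambda$, and (3) shows that $Q$ satisfies part 3.

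**Step 2: every $\lambda$ occurs exactly once.** Let $d=|\lambda|$, and let $N$ be the top degree of $A^+$. By (H), the module $A[d-N]$ has top degree $d$. Its degree $d$ component is the nonzero free $T$-module $T\otimes_KA^+_N$.

By Krull–Schmidt, $P_\lambda$ is a summand of $Q_d$ for some indecomposable summand $Q$ of $A[d-N]$. Then (5) gives $Q\cong\mathbb T(\lambda)$. It also shows that $\mathbb T(\lambda)$ determines $\lambda$.

**Step 3: tilting modules are projective.** An exact sequence
$$0\to\nabla(\mu)\to X\to\Delta(\lambda)\to0$$
lies in $\mathcal G_{\le d}$, where $d=\max(|\lambda|,|\mu|)$. If $d=|\lambda|$, then $\Delta(\lambda)$ is projective in $\mathcal G_{\le d}$ by (2). If $d=|\mu|$, then dually $\nabla(\mu)$ is injective there. In either case the sequence splits. By induction on filtration lengths,
$$\operatorname{Ext}^1_{\mathcal G}(C,M)=0\quad\text{if $C$ is $\Delta$-filtered and $M$ is $\nabla$-filtered.} \tag{6}$$

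We claim that every $\Delta$-filtered module $M$ embeds in a projective with $\Delta$-filtered cokernel. We use induction on the filtration length, the case $M=0$ being trivial.

Choose a surjection $p:M\to\Delta(\lambda)$ whose kernel $M'$ has a shorter $\Delta$-filtration. Let $i:M'\to Q'$ be an embedding as in the claim. Since $Q'$ is injective, $i$ extends to a map $f:M\to Q'$. The map
$$(f,p):M\longrightarrow Q'\oplus\mathbb T(\lambda)$$
is injective. By the snake lemma, its cokernel is an extension of $\mathbb T(\lambda)/\Delta(\lambda)$ by $\operatorname{coker}i$. Steps 1 and 2 now give the claim.

If $M$ is tilting, this embedding splits by (6), so $M$ is projective. Together with Steps 1 and 2, this proves part 1. ∎

In particular, $P(\lambda)\cong\mathbb T(\lambda^h)$ for a unique permutation $h$ of $\Lambda$. This is the permutation studied in [BT, §5.2].

## 6. A correction

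Bellamy and Thiel deduce their classification of tilting modules from [BT, Theorem 5.1]. That statement says, without assuming self-injectivity, that the tilting modules are exactly the projective-injective modules. It is false in this generality.

Take $A=K[x,y]/(x,y)^2$ with $\deg x=\deg y=1$. Then $A^-=T=K$ and $A^+=A$ form a triangular decomposition. Here $V=K$, so the standard modules are the simple modules, and every module is $\Delta$-filtered. By Theorem A(2), every injective module is therefore tilting. But the indecomposable projectives $A[n]$ have two-dimensional socles, so no nonzero injective is projective.

The proof in [BT] applies (6) with its two arguments interchanged. Theorem B shows that the conclusions drawn there for self-injective algebras are nevertheless correct.

## References

- **[BT]** G. Bellamy and U. Thiel, *Highest weight theory for finite-dimensional graded algebras with triangular decomposition*, Adv. Math. 330 (2018), 361–419; arXiv:1705.08024.
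- **[BR]** C. Bonnafé and R. Rouquier, *Cherednik algebras and Calogero–Moser cells*, arXiv:1708.09764.
- **[Br]** J. Brundan, *Graded triangular bases*, arXiv:2305.05122.
- **[BS]** J. Brundan and C. Stroppel, *Semi-infinite highest weight categories*, Mem. Amer. Math. Soc. 293 (2024), no. 1459; arXiv:1808.08022.
- **[CPS]** E. Cline, B. Parshall and L. Scott, *Finite dimensional algebras and highest weight categories*, J. Reine Angew. Math. 391 (1988), 85–99.
- **[DR]** V. Dlab and C. M. Ringel, *The module theoretical approach to quasi-hereditary algebras*, London Math. Soc. Lecture Note Ser. 168 (1992), 200–224.
- **[GRS]** M. Gao, H. Rui and L. Song, *Representations of weakly triangular categories*, arXiv:2012.02945.
- **[GGOR]** V. Ginzburg, N. Guay, E. Opdam and R. Rouquier, *On the category $\mathcal O$ for rational Cherednik algebras*, Invent. Math. 154 (2003), 617–651.
- **[GG]** R. Gordon and E. L. Green, *Graded Artin algebras*, J. Algebra 76 (1982), 111–137.
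- **[Hi]** S. Hirota, *On the uniqueness of tilting modules in essentially finite highest weight categories*, arXiv:2612.05057.
- **[HN]** R. R. Holmes and D. K. Nakano, *Brauer-type reciprocity for a class of graded associative algebras*, J. Algebra 144 (1991), 117–126.
- **[LW]** I. Losev and B. Webster, *On uniqueness of tensor products of irreducible categorifications*, Selecta Math. 21 (2015), 345–377.
- **[Ri]** C. M. Ringel, *The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences*, Math. Z. 208 (1991), 209–223.
- **[SS]** S. V Sam and A. Snowden, *The representation theory of Brauer categories I: triangular categories*, arXiv:2006.04328.
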